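\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\f}{\varphi}
\newcommand{\W}{\wedge}
\newcommand{\eps}{\varepsilon}
\newcommand{\frg}{\mathfrak g}
\newcommand{\fre}{\mathfrak e}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\vol}{\mathrm{vol}}
\numberwithin{equation}{section}

\title[Special solutions to the Type IIA flow: a short proof]{A short proof of Raffero's theorem on special solutions to the Type IIA flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Type IIA flow; symplectic half-flat SU(3)-structure; Hitchin's variation formula}

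\begin{document}

\begin{abstract}
Raffero proved that, under an assumption on the evolving SU(3)-structure, the source-free Type IIA flow starting at a locally homogeneous special symplectic half-flat structure reduces to one explicit ODE.
We give a short proof of this theorem, in which a pointwise identity of linear algebra replaces the evolution equation for the norm of the 3-form.
Local homogeneity is weakened to the constancy of two norms, so the self-similar solutions with Hermitian Ricci tensor become a particular case.
We also deduce that the exponent in the ODE can only be $0$, $1$, $2$ or $3$.
\end{abstract}
\maketitle

\section{Introduction}

Geometric flows give an approach to the equations of supersymmetric string compactifications in which the cohomological constraints are preserved automatically.
For the Type IIA string, in the symplectic formulation of Tseng and Yau \cite{TsYa}, such a flow was proposed by Fei, Phong, Picard and Zhang \cite{FPPZ}.

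Its unknown is a {\em Type IIA geometry}, that is, a closed, primitive and positive 3-form $\f$ on a fixed symplectic 6-manifold $(M,\omega)$.
Such a form determines an almost complex structure $J$ and a metric $g$, and the {\em source-free Type IIA flow} is
\begin{equation}\label{flow}
\frac{\partial}{\partial t}\f = dJd^*\left(|\f|^2\f\right),\qquad \f(0)=\f_0,
\end{equation}
where $J$, $d^*$ and the norm are those of $\f(t)$.
If $M$ is compact, this problem has a unique smooth solution on some interval $[0,T)$, for every Type IIA geometry $\f_0$ \cite[Thm.~2]{FPPZ}.

The forms $\psi^+=2\f/|\f|$ and $\psi^-=*\psi^+$ define, together with $\omega$, an SU(3)-structure.
When $|\f|$ is constant, this structure is {\em symplectic half-flat} (SHF), and its torsion is the 2-form $w=d^*\psi^+$.
The conditions
\begin{equation}\label{special}
\Delta w=c\,w,\qquad dw\W w=0,\qquad |dw|^2=c\,|w|^2,\qquad c\in\R,
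\end{equation}
were singled out by Fino and Raffero \cite{FiRa}, and an SHF structure with $w\neq0$ satisfying them is called {\em special} in \cite{Raf}.
There is one on each of the non-abelian unimodular Lie algebras that admit SHF structures, which were classified in \cite{CoTo,FMOU}.

The main theorem of \cite{Raf}, Theorem 6.4 there, concerns a special and locally homogeneous initial datum.
Let $F_0=|\f_0|$, and assume that the form $\psi^-$ associated with
\[
\f(t)=\f_0+\frac{a(t)}{F_0}\,\Delta\f_0
\]
has a prescribed expression, given in \eqref{assumption} below.
The theorem says that $\f(t)$ solves \eqref{flow} if and only if
\[
\frac{da}{dt}=F_0^3\left(1+\frac{c}{F_0}\,a\right)^{\frac{|w|^2}{c}-1},\qquad a(0)=0 .
\]
The crux is to find the norm of $\f(t)$.
In \cite{Raf}, it is obtained from the parabolic equation \cite[(7.28)]{FPPZ} for $\log|\f|^2$, by expressing the Nijenhuis term in that equation through the torsion form and solving the resulting pair of ODEs.
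Homogeneity and the condition $dw\W w=0$ are used along the way.
We know of no other proof.
The later papers \cite{Fei1,Fei2} express the flow through equivariant polynomials and apply this to the two Lie algebras of \cite[Sect.~9.3.2]{FPPZ}.

Our observation is that the norm can be found without the flow.
The first and third conditions in \eqref{special} say that the 3-form
\[
\eta=*dw-c\,\psi^-
\]
is closed and satisfies $dw\W\eta=0$.
Raffero's assumption says that $\psi^-$ changes only by a scale factor and a multiple of $\eta$.
Wedging it with $dw$ thus gives the norm of $\f(t)$, and applying $d$ to it gives the torsion.
This is the whole proof of Theorem \ref{main}.
Its only inputs are the two standard facts proved in Section \ref{lemmas}, one of which is Hitchin's variation formula \cite{Hit}.
As in \cite{Raf}, uniqueness on compact manifolds is quoted from \cite{FPPZ}.

The remaining results are not needed for the theorem.
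Proposition \ref{criterion} verifies the assumption by one rescaling of the coframe, in all the cases treated separately in \cite{Raf}.
Corollary \ref{integer} shows that the assumption forces $|w|^2/c\in\{1,2,3,4\}$, which explains the values found in the examples of \cite{Raf}.
Corollaries \ref{solutions} and \ref{hermitian} recover the immortal, eternal, ancient and self-similar solutions of that paper.
The examples are listed in Appendix \ref{examples}, where we also show that the assumption cannot be removed.

\section{Positive 3-forms and symplectic half-flat structures}

\subsection{Positive 3-forms}
We collect some linear algebra from \cite{Hit,Hit1}.
Let $(V,\omega)$ be a symplectic vector space of dimension six, oriented by $\vol=\frac16\omega^3$.
A 3-form $\f$ is {\em definite} if Hitchin's quartic polynomial $P$ is negative at $\f$.
It then induces a complex structure $J$, which depends analytically on $\f$, such that $\f+iJ\f$ has type $(3,0)$.
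If $\f$ is also {\em primitive}, i.e., $\f\W\omega=0$, the non-degenerate bilinear form $g=\omega(\cdot,J\cdot)$ is symmetric, and $\f$ is called {\em positive} when $g$ is positive definite.

For a positive form, $\vol$ is the volume form of $g$, and
\begin{equation}\label{norm}
J\f=*\f,\qquad |\f|^4=-4P(\f),
\end{equation}
see \cite[Lemma 4]{FPPZ} for the second identity.
Put $\psi^+=2\f/|\f|$ and $\psi^-=*\psi^+$.
There is a basis $(e^1,\dots,e^6)$ of $V^*$, called {\em adapted}, in which
\begin{equation}\label{adapted}
\omega=e^{12}+e^{34}+e^{56},\qquad \psi^+=e^{135}-e^{146}-e^{236}-e^{245}.
\end{equation}
Conversely, a form $\psi^+$ given by \eqref{adapted} in some basis is positive, and that basis is orthonormal.
We write $\psi^+=\eps_1+\eps_2+\eps_3+\eps_4$, where the $\eps_j$ are the four terms in \eqref{adapted}, signs included.

As on any Hermitian space of real dimension six, $\sigma\mapsto\sigma\W\omega$ is an isomorphism $\Lambda^2V^*\to\Lambda^4V^*$ carrying $(1,1)$-forms onto $(2,2)$-forms.
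Moreover, $*\sigma=-\sigma\W\omega$ whenever $\sigma$ has type $(1,1)$ and $\sigma\W\omega^2=0$.

\subsection{Special structures}
Let $(\omega,\f)$ be a Type IIA geometry of constant norm on $M$.
Then $\psi^+$ is closed, and $w=d^*\psi^+$ is the {\em torsion form}, denoted by $w_2^-$ in \cite{Raf}.
Recall that $d^*=-*d\,*$ in dimension six.

\begin{definition}[\cite{Raf}]
A Type IIA geometry is {\em special} if it has constant norm and its torsion form is nowhere zero and satisfies \eqref{special}.
\end{definition}

\section{Two elementary lemmas}\label{lemmas}

Both lemmas are known, and we prove them to keep the argument self-contained.
For the first one, compare \cite{BeVe,ChSa} and \cite[Lemma 5.1]{FiRa}.

\begin{lemma}\label{torsion}
Let $(\omega,\f)$ be a Type IIA geometry of constant norm $F$.
Then $w$ has type $(1,1)$, it is the only $2$-form such that $d\psi^-=w\W\omega$, and
\begin{equation}\label{identities}
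d\psi^-=-*w,\qquad dw\W\omega=0,\qquad dw\W\psi^-=|w|^2\,\vol .
\end{equation}
Furthermore, $\Delta\f=\frac12F\,dw$ and $dJd^*(F^2\f)=\frac12F^3\,dw$.
\end{lemma}

\begin{proof}
The differential of the $(3,0)$-form $\psi^++i\psi^-$ has no $(1,3)$-part and equals $i\,d\psi^-$.
Being real, $d\psi^-$ has no $(3,1)$-part either.
Hence $d\psi^-=\sigma\W\omega$ for a unique 2-form $\sigma$, which has type $(1,1)$.
Since $\sigma\W\omega^2=d(\psi^-\W\omega)=0$, we get $d\psi^-=-*\sigma$, and so $w=-*d\psi^-=\sigma$.
Differentiating $w\W\omega=d\psi^-$ gives the second identity in \eqref{identities}.
Differentiating $w\W\psi^-=0$, which holds for type reasons, gives the third.
The last two formulas follow from $d\f=0$, $d^*\f=\frac12Fw$ and $Jw=w$.
\end{proof}

The second lemma is Hitchin's variation formula \cite{Hit}, see also \cite[Sect.~3]{Fei2}.
A dot denotes the derivative in $t$.

\begin{lemma}\label{variation}
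Let $\f(t)$ be a smooth curve of positive $3$-forms on $(V,\omega)$, with norm $F_t$ and associated forms $\psi^\pm_t$. Then
\[
\dot\f\W\psi_t^-=2\dot F_t\,\vol .
\]
\end{lemma}

\begin{proof}
Locally in $t$, write $\Psi=\psi_t^++i\psi_t^-$ as a product $\theta^1\W\theta^2\W\theta^3$ of $(1,0)$-forms depending smoothly on $t$.
Every term of $\dot\Psi$ contains some $\theta^j$, so $\Psi\W\dot\Psi=0$.
The imaginary part of this equation reads $\psi_t^+\W\dot\psi_t^-=\dot\psi_t^+\W\psi_t^-$.
The sum of the two sides is the derivative of $\psi_t^+\W\psi_t^-=4\,\vol$, so both vanish.
Now differentiate $\f=\frac12F_t\,\psi_t^+$ and wedge with $\psi_t^-$.
\end{proof}

\section{The flow starting at a special Type IIA geometry}\label{flowsection}

Throughout this section, $(\omega,\f_0)$ is a Type IIA geometry of constant norm $F_0$, whose torsion form $w$ has constant non-zero norm and satisfies
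\begin{equation}\label{standing}
\Delta w=c\,w,\qquad |dw|^2=c\,|w|^2,\qquad c\in\R.
\end{equation}
Every locally homogeneous special Type IIA geometry is of this kind.
Unless they carry the subscript $t$, the symbols $*$, $\Delta$ and $|\cdot|$ refer to the initial metric.
By \eqref{identities}, $dw$ vanishes nowhere, so $c>0$.

Let $a(t)$ be a smooth function on an interval $I\ni0$, with $a(0)=0$, and put
\begin{equation}\label{ansatz}
\f(t)=\f_0+\frac{a}{F_0}\,\Delta\f_0=\f_0+\frac a2\,dw,\qquad u=1+\frac{c}{F_0}\,a,\qquad k=\frac{|w|^2}{c}.
\end{equation}
The form $\f(t)$ is closed and primitive by Lemma \ref{torsion}, and it is positive for small $t$.
Where it is positive, we denote its norm by $F_t$, a priori a function on $M$, and its associated forms by $\psi_t^\pm$.
The assumption made in \cite{Raf} is
\begin{equation}\label{assumption}
\psi_t^-=\frac{F_t}{F_0}\left(\psi_0^--\frac{a}{F_0+c\,a}*dw\right).
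\end{equation}
It includes the condition $u\neq0$, so $u>0$ if it holds on $I$.

We first give a criterion for \eqref{assumption}, which serves only to apply the theorem.
Rescaling a coframe is a common device in this subject, see for instance \cite{MOV}.

\begin{proposition}\label{criterion}
Suppose that at each point there are a basis adapted to $(\omega,\psi_0^+)$ and a subset $A\subseteq\{1,2,3,4\}$ such that $dw=c\sum_{j\in A}\eps_j$.
Then $A$ has $k$ elements, and $\f(t)$ is positive and satisfies \eqref{assumption} whenever $u>0$.
\end{proposition}

\begin{proof}
The first claim follows from $|dw|^2=c\,|w|^2$.
Given $x_1,\dots,x_4>0$, put $m=(x_1x_2x_3x_4)^{1/4}$ and $r_i=\sqrt{x_1x_{i+1}}/m$ for $i=1,2,3$.
The substitution $e^{2i-1}\mapsto r_ie^{2i-1}$, $e^{2i}\mapsto r_i^{-1}e^{2i}$ preserves $\omega$.
It multiplies $\eps_j$ by $x_j/m$, and hence the complementary monomial $*\eps_j$ by $m/x_j$.
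Therefore the form $\frac12F_0\sum x_j\eps_j$ is positive, with
\begin{equation}\label{diagonal}
\text{norm } mF_0\qquad\text{and}\qquad \psi^-=m\sum x_j^{-1}*\eps_j .
\end{equation}
For $\f(t)$ we have $x_j=u$ if $j\in A$, and $x_j=1$ otherwise.
Thus $\psi_t^-=\frac{F_t}{F_0}\big(\psi_0^--\frac{u-1}{c\,u}*dw\big)$, which is \eqref{assumption}.
\end{proof}

We now prove Raffero's theorem.

\begin{theorem}\label{main}
Assume that $\f(t)$ is positive and satisfies \eqref{assumption} for all $t\in I$.
Then its norm and its torsion form are
\[
F_t=F_0\,u^{k/4},\qquad w_t=u^{k/4-1}\,w,
\]
and $\f(t)$ solves the source-free Type IIA flow starting at $\f_0$ if and only if
\begin{equation}\label{ode}
\dot a=F_0^3\left(1+\frac{c}{F_0}\,a\right)^{\frac{|w|^2}{c}-1},\qquad a(0)=0.
\end{equation}
If $M$ is compact, this is the only solution of the initial value problem \eqref{flow}.
\end{theorem}

\begin{proof}
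Let $\eta=*dw-c\,\psi_0^-$.
As $w=d^*\psi_0^+$ is coclosed, $d*dw=-*\Delta w$.
So \eqref{identities} and \eqref{standing} give
\[
d\eta=-*(\Delta w-c\,w)=0,\qquad dw\W\eta=\left(|dw|^2-c\,|w|^2\right)\vol=0 .
\]
In terms of $\eta$, the assumption \eqref{assumption} reads
\begin{equation}\label{key}
\psi_t^-=\frac{F_t}{F_0\,u}\left(\psi_0^--\frac{a}{F_0}\,\eta\right).
\end{equation}

Wedge \eqref{key} on the left with $\dot\f=\frac12\dot a\,dw$.
By Lemma \ref{variation} and \eqref{identities}, at every point of $M$ we obtain
\[
\frac{\dot F_t}{F_t}=\frac{\dot a\,|w|^2}{4F_0\,u}=\frac k4\,\frac{\dot u}{u}.
\]
Hence $F_t=F_0\,u^{k/4}$.
In particular, $F_t$ is constant on $M$, and Lemma \ref{torsion} applies to $\f(t)$.

Next apply $d$ to \eqref{key}.
This gives $d\psi_t^-=u^{k/4-1}\,w\W\omega$, so $w_t=u^{k/4-1}w$.
The right-hand side of \eqref{flow} is therefore
\[
\tfrac12F_t^3\,dw_t=\tfrac12F_0^3\,u^{k-1}\,dw,
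\]
while the left-hand side is $\frac12\dot a\,dw$.
Since $dw\neq0$, they agree if and only if \eqref{ode} holds.
The last assertion is the uniqueness statement of \cite[Thm.~2]{FPPZ} recalled in the Introduction.
\end{proof}

\begin{remark}
The expression of $d\psi_t^-$ and the final comparison are as in \cite{Raf}.
The difference is that $F_t$ is found beforehand, for an arbitrary function $a$, so both implications come at once.
The condition $dw\W w=0$ was not used.
It follows from $w_t\W\f(t)=0$ as soon as $a\not\equiv0$.
\end{remark}

Since $F_t^4$ is a polynomial in $a$, the formula for the norm restricts $k$.

\begin{corollary}\label{integer}
If the hypothesis of Theorem \ref{main} holds for some function $a\not\equiv0$, then $k\in\{1,2,3,4\}$.
Moreover, it then holds for every function $a$ such that $u>0$.
\end{corollary}

\begin{proof}
Fix a point, and regard the form \eqref{ansatz} as a function $\f_u$ of $u$.
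By \eqref{norm}, the polynomial $-4P(\f_u)$, of degree at most four, equals $F_0^4u^k$ on a non-trivial interval, and so for all $u>0$.
As $k>0$, the first claim follows.
We also see that $\f_u$ is definite for all $u>0$.
The form $g$ stays non-degenerate, so $\f_u$ stays positive.
Finally, both sides of \eqref{assumption} are analytic in $u>0$ and agree on an interval, so they agree everywhere.
\end{proof}

The next statement contains the solutions of \cite[Cor.~6.6--6.8]{Raf}.

\begin{corollary}\label{solutions}
Under the hypothesis of Corollary \ref{integer}, the form $\f(t)=\f_0+\frac{F_0}{2c}(u-1)\,dw$ solves \eqref{flow}, where $u$ and the maximal time interval are as follows, with $\tau=1/(cF_0^2)$:
\[
\renewcommand\arraystretch{1.3}
\begin{array}{llll}
k=1:\quad & u=1+t/\tau, & t\in(-\tau,+\infty) & \text{(immortal)};\\
k=2: & u=e^{t/\tau}, & t\in\R & \text{(eternal)};\\
k=3: & u=(1-t/\tau)^{-1}, & t\in(-\infty,\tau) & \text{(ancient)};\\
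k=4: & u=(1-2t/\tau)^{-1/2},\quad & t\in(-\infty,\tau/2)\quad & \text{(ancient)}.
\end{array}
\]
The torsion form satisfies $|w_t|_t^2=u^{k/2-2}|w|^2$, which tends to zero as $t\to+\infty$ if $k\le2$.
\end{corollary}

\begin{proof}
Equation \eqref{ode} is $\dot u=u^{k-1}/\tau$ with $u(0)=1$.
At a finite end of each interval, $F_t$ tends to $0$ or to $+\infty$, so the intervals are maximal.
For the last claim, use $|w_t|_t^2\,\vol=-w_t\W w_t\W\omega$.
\end{proof}

As Theorem \ref{main} does not require homogeneity, it also yields \cite[Thm.~6.1]{Raf}.
We use the result of \cite{PoRa} that an SHF structure has Hermitian Ricci tensor if and only if $dw=\frac14|w|^2\psi^+$, and that $|w|$ is then constant.

\begin{corollary}\label{hermitian}
Let $(\omega,\f_0)$ be any Type IIA geometry with constant norm $F_0$ and Hermitian Ricci tensor, and let $c=\frac14|w|^2$.
Then $\f(t)=(1-2cF_0^2\,t)^{-1/2}\f_0$ solves \eqref{flow}.
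\end{corollary}

\begin{proof}
If $w=0$, then $\f_0$ is stationary.
Otherwise, $dw=c\,\psi_0^+$ gives $\Delta w=c\,d^*\psi_0^+=c\,w$ and $|dw|^2=4c^2=c\,|w|^2$.
Proposition \ref{criterion} applies with $k=4$, and $\f(t)=u\,\f_0$.
\end{proof}

\begin{remark}
Proposition \ref{criterion} covers all the cases of \cite[Prop.~6.2]{Raf}.
There, $dw=\frac14|w|^2\psi_0^++S_*\psi_0^+$, where the endomorphism $S$ acts on forms by the derivation $S_*e^j=-e^j\circ S$, and
\[
S=|w|^2\,\mathrm{diag}(\nu_1,-\nu_1,\nu_2,-\nu_2,\nu_3,-\nu_3)
\]
in a unitary basis.
This basis is adapted by hypothesis when $S$ has rank six, and it becomes adapted after rotating a complex line in $\ker S$ when $S$ has rank two.
The values of $\nu$ allowed there, and the resulting forms $dw/|w|^2$, are
\[
\renewcommand\arraystretch{1.3}
\begin{array}{c|c|c|c|c}
\nu & -\frac14(1,1,1) & -\frac14(1,0,0) & \frac14(1,0,0) & \frac1{12}(1,1,1)\\ \hline
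dw/|w|^2 & \eps_1 & \frac12(\eps_1+\eps_2) & \frac12(\eps_3+\eps_4) & \frac13(\eps_2+\eps_3+\eps_4)
\end{array}
\]
In each case, $|dw|^2=c\,|w|^2$ shows that the non-zero coefficients of $dw$ equal $c$.
\end{remark}

\appendix
\section{Examples on Lie algebras}\label{examples}

We use the structure equations and the special SHF structures of \cite{FiRa}, in the bases of \cite[Thm.~4.2 and App.~A]{Raf}.
On $\fre(1,1)\oplus\fre(1,1)$ one has $dw=2\psi^+$, so $k=4$.
In the other seven examples, the monomials of $\psi^+$ are the forms $\eps_j$ of the adapted basis given in \cite{Raf}.
Differentiating $w$ shows that $dw$ is $c$ times the underlined part of $\psi^+$, so Proposition \ref{criterion} applies.
\[
\renewcommand\arraystretch{1.5}
\begin{array}{l|l|c|c}
\frg & \psi^+ & c & k\\ \hline
\frg_{5,1}\oplus\R & \underline{e^{123}}+e^{156}+e^{245}-e^{346} & 2 & 1\\
\frg_{6,N3} & \underline{-e^{123}}+e^{145}-2e^{246}-2e^{356} & 6 & 1\\
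\frg_{6,38}^{0} & \underline{e^{236}}-2e^{124}-2e^{135}-e^{456} & 6 & 1\\
A_{5,7}^{-1,-1,1}\oplus\R & \underline{-e^{145}-e^{235}}-e^{126}-e^{346} & 4 & 2\\
A_{5,17}^{b,-b,1}\oplus\R & \underline{e^{125}-e^{345}}-e^{146}+e^{236} & 4b^2 & 2\\
\frg_{6,118}^{0,-1,-1} & \underline{e^{126}+e^{346}}-e^{135}+e^{245} & 4 & 2\\
\frg_{6,54}^{0,-1} & \underline{e^{345}-\sqrt2\,e^{136}+\sqrt2\,e^{246}}+e^{125} & 2 & 3
\end{array}
\]

Finally, the assumption \eqref{assumption} cannot be deleted from Theorem \ref{main}, even for left-invariant special structures.
Consider the Lie algebra with
\[
(de^1,\dots,de^6)=(-e^{45},\,-2e^{35},\,-e^{25},\,-2e^{15},\,0,\,0),
\]
and the forms $\omega$ and $\psi^+$ of \eqref{adapted}, which are closed.
With $\sigma=e^{12}-e^{34}$, we have
\[
d\sigma=4\eps_1+2\eps_4,\qquad d*\eps_1=2\,\sigma\W\omega,\qquad d*\eps_4=\sigma\W\omega,\qquad d*\eps_2=d*\eps_3=0 .
\]
Hence $w=3\sigma$, $dw=12\eps_1+6\eps_4$ and $d*dw=10\,d\psi^-$.
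Also $dw\W w=0$, $|w|^2=18$ and $|dw|^2=180$.
The structure is thus special, with $c=10$ and $k=9/5$, and \eqref{assumption} fails by Corollary \ref{integer}.
The conclusion of the theorem fails as well.
Indeed, \eqref{diagonal} with $x=(1+12a/F_0,\,1,\,1,\,1+6a/F_0)$ and Lemma \ref{torsion} show that the form \eqref{ansatz} solves the flow exactly when
\[
\dot a=\tfrac13F_0^3\,(x_1+2x_4)=F_0^3\left(1+8a/F_0\right),
\]
whereas \eqref{ode} reads $\dot a=F_0^3(1+10a/F_0)^{4/5}$.

\end{document}
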